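\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tunif}{t_{\mathrm{unif}}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathrm{TV}}}

\begin{document}
\title{\bf Mixing and its sensitivity in Eulerian digraphs: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boczkowski, Peres and Sousi proved that lazy random walk on a connected Eulerian digraph with $n$ vertices and $m$ edges mixes in time $O(mn)$. They also showed that mixing on such graphs is sensitive to laziness: on two biased cycles of length $n$ sharing a vertex, a change of the holding probabilities takes the mixing time from order $n^2$ to order $n^{3/2}$. We give short, elementary proofs of both theorems at full strength. For the sensitivity theorem, the local limit estimates of the original proof are replaced by the observation that one extra lap barely changes the law of the walk. This needs only second moments.
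\newline
MSC 2020 \emph{subject classifications.} Primary 60J10.
\end{abstract}

\section{Introduction}\label{sec:intro}

Eulerian digraphs are a natural place to test which facts about random walks depend on reversibility. Boczkowski, Peres and Sousi~\cite{BPS} found that the worst-case bounds on mixing survive there, while robustness under changes of laziness does not. The purpose of this paper is to give simpler proofs of these two results. Their separate bounds on exploration times are not discussed.

\begin{definition}
A finite digraph $G=(V,E)$, possibly with parallel edges, is \textbf{Eulerian} if each vertex $x$ has the same number $d(x)$ of incoming and outgoing edges. It is \textbf{connected} if the underlying undirected graph is connected. We call it \textbf{regular} if $d$ is constant and there are no parallel edges. The \textbf{lazy walk} on $G$ stays put with probability $1/2$ and otherwise follows a uniformly chosen outgoing edge.
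\end{definition}

For an irreducible transition matrix $P$ with stationary distribution $\pi$, put
\[
u(t)=\max_{x,y}\left|\frac{P^t(x,y)}{\pi(y)}-1\right|
\qquad\text{and}\qquad
\tunif(a)=\min\{t\geq 0: u(t)\leq a\}.
\]
Let $\tunif=\tunif(1/4)$, and let $\tmix$ be the least $t$ with $\max_x\tv{P^t(x,\cdot)-\pi}\leq 1/4$. Clearly $\tmix\leq\tunif$.

\begin{theorem}[\cite{BPS}]\label{thm:bound}
The lazy walk on a connected Eulerian digraph with $n\geq 2$ vertices and $m$ edges satisfies
\[
\tunif(a)\leq \frac{64}{a}\left((mn)\wedge\frac{m^2}{a}\right)\qquad\text{for every } a>0.
\]
In particular $\tunif\leq 256\,mn$. For regular digraphs, $\tunif(a)\leq 324\,n^2/a^2$.
\end{theorem}

The proof in~\cite{BPS} rests on the spectral profile theorem of Goel, Montenegro and Tetali~\cite{GMT}, together with exit time estimates for a symmetrised chain. In Section~\ref{sec:bound} we instead apply the Cauchy--Schwarz inequality along one path. This is Nash's method (see~\cite{DSC}). Sauerwald and Zanetti~\cite{SZ} used a variance decay argument of the same kind for time-varying undirected graphs, and our proof is a streamlined directed version of it.

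The second theorem is the one for which~\cite{BPS} is named, and our main contribution is its proof. For reversible chains, Peres and Sousi~\cite{PS} showed that varying the holding probabilities within a compact subinterval of $(0,1)$ changes the mixing time by at most a constant factor. The following chain behaves differently.

\begin{definition}\label{def:chain}
Take two copies $C_1,C_2$ of the cycle $\Z_n$, with vertices $(i,x)$ for $i\in\{1,2\}$ and $x\in\Z_n$, and identify $(1,0)$ and $(2,0)$ to a single vertex $0$. The \textbf{two-cycle walk} holds with probability $\alpha=2/(\sqrt5+1)$ at the vertices $(1,x)$ with $n/4\leq x\leq 3n/4$, and with probability $1/2$ at all others. When it moves, it goes from $(i,x)$ to $(i,x+1)$ (clockwise) with probability $2/3$ and to $(i,x-1)$ with probability $1/3$. For a move from $0$, the index $i$ is chosen by a fair coin.
\end{definition}

\begin{theorem}[\cite{BPS}]\label{thm:sens}
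There are constants $c_1,c_2>0$ such that, for every $n\geq 2$, the two-cycle walk satisfies
\[
c_1n^{3/2}\leq\tmix\leq\tunif\leq c_2n^{3/2}.
\]
\end{theorem}

With $1/2$ in place of $\alpha$, both mixing times have order $n^2$; see Remark~\ref{rem:half}.

The example, its decomposition into laps, and the role of Diophantine approximation are all due to~\cite{BPS}. The same arithmetic mechanism appeared earlier in the work of Angel, Peres and Wilson~\cite{APW} on the spectral gap of the overlapping cycles shuffle. The upper bound in~\cite{BPS} comes from two-sided estimates on every transition probability. These use a coupling with an auxiliary walk, local central limit theorems with Gaussian tails, and a count of lattice points. Related speed-ups in total variation were later proved by Gerencs\'er~\cite{Ger} and by Feng and Gerencs\'er~\cite{FG} for cycles with added edges, in the latter case again through local limit estimates.

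Our proof, in Section~\ref{sec:sens}, uses no limit theorem, large deviation bound or auxiliary walk. All the information about the chain comes from one martingale. Beyond textbook facts (optional stopping, Wald's identity, the formula for mean return times, Dirichlet's approximation theorem and the convergents of the golden mean), the paper is self-contained.

\textbf{Notation.} The symbols $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ hide absolute constants only. For a chain $X$ we set $\tau_y=\min\{t\geq0:X_t=y\}$ and $\thit=\max_{x,y}\E_x[\tau_y]$. We abbreviate $\sum_x\pi(x)f(x)$ to $\pi(f)$.

\section{Worst-case mixing bounds}\label{sec:bound}

Here $P$ is the lazy walk of Theorem~\ref{thm:bound}, so that $\pi(x)=d(x)/m\geq 1/m$. The theorem will follow from a bound on variances.

\begin{lemma}\label{lem:var}
Fix a vertex $y$, and let $f_t=P^t(\cdot,y)/\pi(y)$ and $v_t=\pi((f_t-1)^2)$. For $t\geq1$,
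\[
v_t\leq\frac{16mn}{t}\wedge\frac{4m}{\sqrt t}.
\]
If $G$ is regular, then also $v_t\leq 9n/\sqrt t$.
\end{lemma}

\begin{proof}[\bf Proof]
Write $f=f_t$, so that $f\geq0$, $\pi(f)=1$ and $f_{t+1}=Pf$. The first step is the inequality of Mihail and Fill (see~\cite{Fill}). By Jensen's inequality and the equality of indegrees and outdegrees,
\begin{equation}\label{eq:drop}
v_t-v_{t+1}\geq \pi(f^2)-\frac1m\sum_{(x,z)\in E}\left(\frac{f(x)+f(z)}{2}\right)^2
=\frac1{4m}\sum_{(x,z)\in E}(f(x)-f(z))^2.
\end{equation}
Suppose $v_t>0$ and let $B=\{f>1+v_t/2\}$. Since $\pi(f)=1$, we have $B\neq V$ and $\pi(B)\leq2/v_t$. A vertex $x_0$ maximising $f$ has $f(x_0)\geq\pi(f^2)=1+v_t$. Take a shortest path $x_0,\ldots,x_\ell$ from $x_0$ to $B^c$, ignoring directions. Along it $f$ falls by at least $v_t/2$, so~\eqref{eq:drop} and Cauchy--Schwarz give
\begin{equation}\label{eq:path}
v_t-v_{t+1}\geq\frac{v_t^2}{16m\ell}.
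\end{equation}
As $\ell\leq|B|\leq n\wedge(2m/v_t)$, it follows that
\begin{equation}\label{eq:rec}
v_t-v_{t+1}\geq v_t^{1+\gamma}/K
\end{equation}
for both $(\gamma,K)=(1,16mn)$ and $(\gamma,K)=(2,32m^2)$.

If $G$ is regular of degree $d$, then $m=nd$ and $1\leq|B|\leq2n/v_t$. We claim that~\eqref{eq:rec} holds with $(\gamma,K)=(2,160n^2)$. By minimality of the path, all out-neighbours of $x_0,\ldots,x_{\ell-2}$ lie in $B$, and no vertex is an out-neighbour of more than three of them. This gives the familiar bound $d(\ell-1)\leq3|B|$. When $d\leq2|B|$ we get $d\ell\leq5|B|\leq10n/v_t$, and the claim follows from~\eqref{eq:path}. When $d>2|B|$, at least $d/2$ edges lead from $x_0$ to $B^c$, and~\eqref{eq:drop} gives $v_t-v_{t+1}\geq v_t^2/(32n)\geq v_t^3/(64n^2)$.

Finally, by convexity of $v\mapsto v^{-\gamma}$, inequality~\eqref{eq:rec} implies $v_{t+1}^{-\gamma}\geq v_t^{-\gamma}+\gamma/K$ as long as $v_{t+1}>0$. Hence $v_t\leq(K/(\gamma t))^{1/\gamma}$, which yields all three bounds.
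\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:bound}]
Let $\widehat P$ be the lazy walk on $G$ with all edges reversed. Then $\pi(x)P^t(x,z)=\pi(z)\widehat P^t(z,x)$, and so
\[
\frac{P^{2t}(x,y)}{\pi(y)}-1=\sum_z\pi(z)\left(\frac{\widehat P^t(z,x)}{\pi(x)}-1\right)\left(\frac{P^t(z,y)}{\pi(y)}-1\right).
\]
Lemma~\ref{lem:var} applies to both walks. By Cauchy--Schwarz, its three bounds therefore hold for $u(2t)$ too. Thus $\tunif(a)\leq2\lceil b\rceil$, where $b=\frac{16}{a}\big((mn)\wedge\frac{m^2}{a}\big)$, or $b=81n^2/a^2$ in the regular case. If $b\geq1$, then $2\lceil b\rceil\leq4b$. If $b<1$, then $a\geq1/\min_x\pi(x)\geq u(0)$ and $\tunif(a)=0$.
\end{proof}

\section{Sensitivity to laziness}\label{sec:sens}

From now on $X$ is the two-cycle walk and $P$ is its transition matrix. For each fixed $n$ we have $1\leq\tmix\leq\tunif<\infty$, so in proving Theorem~\ref{thm:sens} we may take $n$ large. The arithmetic of $\alpha$ enters through one classical fact.

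\begin{lemma}\label{lem:golden}
For all $x\in\R$ and $J\geq1$ there are integers $j,j'$ with $0\leq j<J$ and $|x-j\alpha-j'|\leq3/J$.
\end{lemma}

\begin{proof}[\bf Proof]
The convergents of $\alpha$ are the ratios of consecutive Fibonacci numbers. Hence there are coprime $p,q$ with $J/2<q\leq J$ and $|\alpha-p/q|\leq1/q^2$. Choose $0\leq j<q$ and $j'$ so that $jp/q+j'$ is a multiple of $1/q$ nearest to $x$. The error is at most $1/(2q)+j/q^2\leq3/J$.
\end{proof}

Let $w(v)=1/(1-P(v,v))$ be the mean waiting time at $v$. It equals $1/(1-\alpha)=2+\alpha$ at $n/2+O(1)$ vertices of $C_1$, and $2$ elsewhere. A move advances the walk by $1/3$ on average, so a lap of $C_i$ should take time about
\[
L_i=3\sum_{x\in\Z_n}w(i,x).
\]
With $L=L_1+L_2$, we have
\begin{equation}\label{eq:laps}
L_2=6n,\qquad 4(L_1-L_2)=6n\alpha+O(1),\qquad 12n\leq L\leq16n.
\end{equation}
The stationary distribution is $\pi(0)=12/L$ and $\pi(v)=3w(v)/L$ for $v\neq0$. Indeed, under this measure every edge carries flow $2/L$ clockwise and $1/L$ counter-clockwise.

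For a matrix $B$ let $\|B\|=\max_x\sum_y|B(x,y)|$, its operator norm for the supremum norm. We measure the effect of a time shift by
\[
D_t(s)=\|P^{t+|s|}-P^t\|,\qquad s\in\Z.
\]
Stochastic matrices have norm $1$, so for $s,s'\geq0$ we have
\[
|D_t(s+s')-D_t(s)|\leq\|P^{t+s+s'}-P^{t+s}\|\leq D_t(s').
\]
Consequently $D_t$ is subadditive on all of $\Z$. The upper bound rests on the next estimate.

\begin{lemma}\label{lem:shift}
There are integers $\ell_i=L_i+O(\sqrt n)$, $i=1,2$, such that for all $t\geq1$ and $a,b,r\in\Z$,
\[
D_t(a\ell_1+b\ell_2+r)\lesssim\frac{\sqrt n\,(|a|+|b|)+|r|}{\sqrt t}.
\]
\end{lemma}

This explains the exponent. By Lemma~\ref{lem:golden}, any shift of size $O(n)$ can be made from $O(n^{1/4})$ laps and $O(n^{3/4})$ single steps. All such shifts are therefore invisible once $t\gg n^{3/2}$, and averaging over them produces nearly $\pi$.

Two lemmas prepare the proof of Lemma~\ref{lem:shift}. The first describes one excursion. Start the walk at $0$ and let $T=\min\{t\geq1:X_t=0\}$. Let $W_i\in\{-1,0,1\}$ be the net number of clockwise laps of $C_i$ made by time $T$. At most one of $W_1,W_2$ is non-zero. Define $R$ by
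\begin{equation}\label{eq:T}
T=W_1L_1+W_2L_2+R.
\end{equation}

\begin{lemma}\label{lem:exc}
We have $\E[T]=L/12$, $\E[W_1]=\E[W_2]=1/12$, $\E[R]=0$ and $\E[R^2]\lesssim n$. Moreover, $\thit\leq32n$.
\end{lemma}

\begin{proof}[\bf Proof]
First, $\E[T]=1/\pi(0)=L/12$. Next, as is customary for one-dimensional walks, we change coordinates to make the drift constant. Give the edge from $(i,x)$ to $(i,x+1)$ the length
\[
\lambda_i(x)=3\sum_{k\geq0}2^{-k-1}w(i,x-k)\in[6,8].
\]
Then $C_i$ has total length $L_i$, and $\frac23\lambda_i(x)-\frac13\lambda_i(x-1)=w(i,x)$. Let $Z_t$ be the length travelled by time $t$, with counter-clockwise moves counted negatively. The walk leaves $v$ with probability $1/w(v)$, so $Z$ has drift $1$ at every vertex. This includes $0$, where the drift is $1$ for either outcome of the coin. Thus $t-Z_t$ is a martingale with increments bounded by $9$.

Since $Z_T=W_1L_1+W_2L_2$, this martingale equals $R$ at time $T$. Optional stopping gives $\E[R]=0$ and $\E[R^2]\leq81\,\E[T]$. The law of $(W_1,W_2)$ does not depend on the holding probabilities away from $0$, so $\E[W_1]=\E[W_2]$ by symmetry. Taking means in~\eqref{eq:T} shows that the common value is $1/12$.

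From any vertex $x$, optional stopping gives $\E_x[\tau_0]=\E_x[Z_{\tau_0}]\leq L$. Each excursion from $0$ visits all of $C_i$ with probability at least $\PP(W_i=1)\geq1/12$, so Wald's identity gives $\E_0[\tau_y]\leq12\,\E[T]=L$ for all $y$. Hence $\thit\leq2L\leq32n$.
\end{proof}

The second lemma says that conditioning one term of a long sum has little effect. It extends the usual binomial comparison of $P^t$ and $P^{t+1}$ for lazy chains (see~\cite[Chapter~5]{LP}).

\begin{lemma}\label{lem:cond}
Let $\xi_1,\ldots,\xi_k$ be i.i.d.\ integer random variables and let $p=\PP(\xi_1\in H)>0$ for some set $H$. Let $\xi'$ be independent of them, with the law of $\xi_1$ given $\xi_1\in H$. Then for every $F:\Z\to[-1,1]$,
\[
\big|\E[F(\xi_1+\cdots+\xi_k)]-\E[F(\xi_1+\cdots+\xi_{k-1}+\xi')]\big|\leq\frac1{\sqrt{kp}}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
Put $Y=F(\xi_1+\cdots+\xi_k)$ and $K=\#\{j:\xi_j\in H\}$. The second expectation is $\E[Y\one(\xi_k\in H)]/p$, which by symmetry equals $\E[YK]/(kp)$. The difference is therefore at most $\E|1-K/(kp)|$. This is at most $1/\sqrt{kp}$, as $K$ has mean $kp$ and variance at most $kp$.
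\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:shift}]
By subadditivity it is enough to prove
\begin{equation}\label{eq:two}
D_t(1)\lesssim1/\sqrt t\qquad\text{and}\qquad D_t(\ell_i)\lesssim\sqrt{n/t}.
\end{equation}
Fix a starting vertex $x$ and a real function $f$ with $|f|\leq1$.

As $\alpha\geq1/2$, we can write $P=(I+Q)/2$ with $Q$ stochastic. Then $P^t=\E[Q^{\xi_1+\cdots+\xi_t}]$ for independent fair bits $\xi_j$. Lemma~\ref{lem:cond} with $k=t+1$, $H=\{0\}$ and $F(j)=Q^jf(x)$ for $j\geq0$ gives the first bound.

For the second, use Lemma~\ref{lem:exc} and Chebyshev's inequality to choose $h\asymp\sqrt n$ with $\PP(|R|>h)\leq1/24$. Let $H=[L_i-h,L_i+h]$ and $\ell_i=\lfloor L_i+h\rfloor$. By~\eqref{eq:T},
\[
\PP(T\in H)\geq\PP(W_i=1)-\PP(|R|>h)\geq1/24.
\]
Let $T'$ be independent of $X$, with the law of $T$ given $T\in H$. Note that $0\leq\ell_i-T'\leq2h$.

Since $D_t\leq2$, we may assume $t\geq2\,\E[T]$. Then $k=\lfloor t/(2\,\E[T])\rfloor\asymp t/n$. Let $T_1,T_2,\ldots$ be the lengths of the successive excursions of $X$ from $0$. They are i.i.d.\ copies of $T$, independent of $\tau_0$. Put $\sigma_j=\tau_0+T_1+\cdots+T_j$. By~\eqref{eq:T} we have $\E[T^2]\lesssim n^2$, so Markov's inequality gives
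\[
\PP_x(\sigma_k>t)\leq\frac2t\,\E_x\big|\sigma_k-k\,\E[T]\big|\leq\frac2t\left(\thit+\sqrt{k\,\E[T^2]}\right)\lesssim\sqrt{n/t}.
\]
Let $g(s)=P^sf(0)$ for $s\geq0$ and $g(s)=0$ for $s<0$. The strong Markov property at $\sigma_j$ shows that
\begin{equation}\label{eq:markov}
\big|P^sf(x)-\E_x[g(s-\sigma_j)]\big|\leq\PP_x(\sigma_k>t)\qquad\text{for all } s\geq t \text{ and } j\leq k.
\end{equation}
Writing $\approx$ for equality up to $O(\sqrt{n/t})$, we obtain
\begin{align*}
P^{t+\ell_i}f(x)&\approx\E_x[g(t+\ell_i-\sigma_k)] &&\text{by~\eqref{eq:markov}}\\
&\approx\E_x[g(t+\ell_i-T'-\sigma_{k-1})] &&\text{by Lemma~\ref{lem:cond}, given }\tau_0\\
&\approx\E[P^{t+\ell_i-T'}f(x)] &&\text{by~\eqref{eq:markov}, given }T'\\
&\approx P^tf(x) &&\text{as } D_t(\ell_i-T')\leq2hD_t(1).
\end{align*}
The errors are uniform in $x$ and $f$, and~\eqref{eq:two} follows.
\end{proof}

We also need a standard bound on time averages, valid for any finite irreducible chain.

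\begin{lemma}\label{lem:avg}
For all $x,y$ and $N\geq0$,
\[
\left|\sum_{s=0}^{N-1}\frac{P^s(x,y)}{\pi(y)}-N\right|\leq\thit.
\]
\end{lemma}

\begin{proof}[\bf Proof]
Let $\phi(x)=\E_x[\tau_y]\in[0,\thit]$. The mean return time to $y$ is $1/\pi(y)$, so conditioning on the first step gives $P\phi-\phi=\one_{\{y\}}/\pi(y)-1$. Apply $P^s$ and sum over $s<N$. The quantity inside the absolute value equals $P^N\phi(x)-\phi(x)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sens}] (upper bound)

For each $t$ we find many shifts with small $D_t$, and average over them to compare $u(2t)$ with $u(t)$. Averages over balls play a similar part in the derivation of Nash inequalities in~\cite{DSC}.

Let $N=256n\geq8\thit$. For an integer $s\in[0,N)$, apply Lemma~\ref{lem:golden} with $x=s/(6n)$ and $J=n^{1/4}$. It gives $s=6n\alpha j+6nj'+O(n^{3/4})$ with $|j|,|j'|\lesssim n^{1/4}$. By~\eqref{eq:laps}, $6n\alpha=4(\ell_1-\ell_2)+O(\sqrt n)$ and $6n=\ell_2+O(\sqrt n)$. So for each such $s$ we can fix integers $a,b,r$ with
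\[
s=a\ell_1+b\ell_2+r,\qquad |a|,|b|\lesssim n^{1/4},\qquad |r|\lesssim n^{3/4}.
\]
The $N$ resulting points $(a,b,r/\sqrt n)$ lie in a cube of side $O(n^{1/4})$. Cut it into $M^3$ equal subcubes. If the points of $s$ and $s'$ share a subcube, then Lemma~\ref{lem:shift} gives
\[
D_t(s-s')\leq\frac1{4M}\sqrt{t_0/t},\qquad\text{where } t_0=Cn^{3/2}
\]
and $C\geq1$ is an absolute constant. Given $t\geq1$, choose $M=\lceil\sqrt{t_0/t}\,\rceil$. Take the integers $s$ belonging to the most populated subcube, and subtract the least of them from each. We obtain a set $S\subseteq\{0,\ldots,N-1\}$ with
\[
|S|\geq N/M^3\qquad\text{and}\qquad D_t(s)\leq1/4\quad\text{for all } s\in S.
\]

Let $A=|S|^{-1}\sum_{s\in S}P^s$, so that $\|P^t-P^tA\|\leq1/4$. Let $\Pi$ be the matrix with all rows equal to $\pi$, and write $|B|_\pi=\max_{x,y}|B(x,y)|/\pi(y)$. Then $u(t)=|P^t-\Pi|_\pi$ and $|BB'|_\pi\leq\|B\|\,|B'|_\pi$. If $t\geq t_0$, then $M=1$ and $S=\{0,\ldots,N-1\}$, so Lemma~\ref{lem:avg} gives $|A-\Pi|_\pi\leq1/8$. If $t<t_0$, the same lemma gives
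\[
0\leq\frac{A(x,y)}{\pi(y)}\leq\frac{N+\thit}{|S|}\leq\frac98M^3\leq9(t_0/t)^{3/2},
\]
and hence $|A-\Pi|_\pi\leq9(t_0/t)^{3/2}$. The identity
\[
P^{2t}-\Pi=(P^t-P^tA)(P^t-\Pi)+P^{2t}(A-\Pi)
\]
now shows that for every $t\geq1$,
\[
u(2t)\leq\tfrac14u(t)+\tfrac18+9(t_0/t)^{3/2}.
\]
We have $u(1)\leq1/\min_v\pi(v)\leq3n$. Since $\frac1{24}+\frac18=\frac16$ and $25+9\leq100\cdot2^{-3/2}$, induction yields
\[
u(t)\leq\tfrac16+100(t_0/t)^{3/2}\qquad\text{for } t=1,2,4,8,\ldots
\]
The right side is below $1/4$ once $t\geq128t_0$. Therefore $\tunif\leq256t_0\lesssim n^{3/2}$.
\end{proof}

For the lower bound we use an approximate eigenfunction, with Dirichlet's theorem selecting the frequency. Exact eigenvalues are related to rational approximations in this way in~\cite{APW}. We write $e(x)=e^{2\pi\sqrt{-1}\,x}$ for the standard character of $\R/\Z$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:sens}] (lower bound)

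By Dirichlet's theorem there are integers $p$ and $1\leq q\leq n^{1/4}$ such that $\delta=qL_1/L-p$ satisfies $|\delta|\leq n^{-1/4}$. Let $\theta=q/L$ and $z=e(\theta)$. Modulo $1$ we have $\theta L_1\equiv\delta$ and $\theta L_2\equiv-\delta$, so~\eqref{eq:T} gives
\[
z^T=e(\eta),\qquad\text{where }\eta=\theta R+\delta(W_1-W_2).
\]
Put $\varepsilon=1-\E[z^T]$. Lemma~\ref{lem:exc} shows that $\E[\eta]=0$, so by Taylor's formula
\begin{equation}\label{eq:eps}
|\varepsilon|\lesssim\E[\eta^2]\lesssim\theta^2n+\delta^2\lesssim n^{-1/2}.
\end{equation}
Consider $\psi(x)=\E_x[z^{\tau_0}]$, which satisfies $|\psi|\leq1$ and $\psi(0)=1$. Conditioning on the first step gives
\begin{equation}\label{eq:eigen}
\psi-zP\psi=\varepsilon\one_{\{0\}}.
\end{equation}
Averaging~\eqref{eq:eigen} over $\pi$, we get $(1-z)\pi(\psi)=\varepsilon\pi(0)$. Here $|1-z|\gtrsim1/n$, because $1/L\leq\theta\leq1/2$. Thus $|\pi(\psi)|\lesssim|\varepsilon|$. On the other hand, apply $z^sP^s$ to~\eqref{eq:eigen} and sum over $s<t$. By Lemma~\ref{lem:avg},
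\[
|1-z^tP^t\psi(0)|\leq|\varepsilon|\sum_{s=0}^{t-1}P^s(0,0)\leq|\varepsilon|\,\pi(0)(t+\thit)\lesssim|\varepsilon|(1+t/n).
\]
So for an absolute constant $C'$,
\begin{equation}\label{eq:lower}
2\tv{P^t(0,\cdot)-\pi}\geq|P^t\psi(0)-\pi(\psi)|\geq1-C'|\varepsilon|(1+t/n).
\end{equation}
By~\eqref{eq:eps}, if $c>0$ is small and $n$ is large, the right side exceeds $1/2$ for all $t\leq cn^{3/2}$. Hence $\tmix\gtrsim n^{3/2}$.
\end{proof}

\begin{remark}\label{rem:half}
Suppose instead that all holding probabilities equal $1/2$. Lemma~\ref{lem:exc} holds with the same proof, and now $L_1=L_2$. Taking $q=2$ and $p=1$ above makes $\delta=0$, so $|\varepsilon|\lesssim1/n$ and~\eqref{eq:lower} gives $\tmix\gtrsim n^2$. This chain is the lazy walk on an Eulerian digraph with $6n$ edges, in which neighbours are joined by two clockwise edges and one counter-clockwise edge. Theorem~\ref{thm:bound} therefore gives the matching bound $\tunif\lesssim n^2$.
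\end{remark}

\end{document}
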